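\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\1}{\sqrt{-1}\,}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\dist}{\operatorname{dist}}

\newtheoremstyle{colon}{10pt}{10pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
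{\Large\bf Trianalytic subvarieties\\[1mm] of monopole moduli spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
We classify the trianalytic (that is, totally geodesic hyperk\"ahler)
submanifolds of the moduli space of strongly centred $SU(2)$-monopoles
of any charge $k$. No completeness, symmetry or algebraicity is assumed.
Up to the action of $\Z/k$, such a submanifold of positive dimension is
a piece of the whole space, of the inversion symmetric locus, of
Bielawski's copy of the Atiyah--Hitchin manifold, or, for $k=7$, of an
8-dimensional subvariety of type $G_2$.
\end{minipage}
}

\tableofcontents

\section{Introduction}

A subvariety of a hyperk\"ahler manifold is {\bf trianalytic} if it is
complex analytic for every induced complex structure. Its smooth part is
hyperk\"ahler and totally geodesic. Slowly moving magnetic monopoles
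follow the geodesics of their moduli space \cite{AH}, so a trianalytic
submanifold of this space is a smaller hyperk\"ahler system inside the
dynamics of monopoles.

Examples are usually found by imposing a symmetry. This method cannot
tell whether the list of examples is complete. Here we determine the
complete list, for all charges.

\subsection{The classification}

Let $M$ be the moduli space of strongly centred $SU(2)$-monopoles of
charge $k\geq 2$. It is a complete hyperk\"ahler manifold of real
dimension $4k-4$. By Donaldson's theorem, in any one of its complex
structures $M$ is the variety $\Rat$ of pairs of polynomials $(q,p)$ with
\[
 q=\prod_{i=1}^k(\eta-\eta_i),\qquad \deg p<k,\qquad
 \sum\eta_i=0,\qquad \prod p(\eta_i)=1 .
\]
We write $p_i=p(\eta_i)$. The $k$-th roots of unity act on $M$ by
$p\mapsto\omega p$, preserving the hyperk\"ahler structure.

Let $\ga\subset\R^k$ be a rational subspace on which the coordinates are
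pairwise distinct linear functions with sum zero, and let
$T_\ga=\exp\ga_\C\subset(\C^*)^k$. Denote by $Z(\ga)\subset M$ the
closure of the set of pairs $(q,p)$ whose roots are distinct and can be
ordered in such a way that $(\eta_i)\in\ga_\C$ and $(p_i)\in T_\ga$. Its
real dimension is $4\dim\ga$. Put $\rho=(k-1,k-3,\dots,1-k)$, and
consider the following subspaces.
\begin{equation}\label{list}
\begin{array}{ll}
\text{(a)} & \ga=\{x\in\R^k \;|\; \sum x_i=0\};\\[1mm]
\text{(b)} & \ga=\{x\in\R^k \;|\; x_i+x_{k+1-i}=0\text{ for all }i\};\\[1mm]
\text{(c)} & \ga=\{(x+y,\,x,\,y,\,0,\,-y,\,-x,\,-x-y)\},\quad k=7;\\[1mm]
\text{(d)} & \ga=\R\rho.
\end{array}
\end{equation}

\begin{theorem}\label{main}
For $\ga$ in the list \eqref{list}, the subvariety $Z(\ga)\subset M$ is
trianalytic. Conversely, let $Y\subset M$ be a connected, locally closed
trianalytic submanifold of real dimension $4m>0$. Then
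$Y\subset\omega Z(\ga)$, where $\omega^k=1$ and $\ga$ is an
$m$-dimensional subspace from \eqref{list}.
\end{theorem}

In particular, $M$ has only finitely many irreducible closed trianalytic
subvarieties of positive dimension. Each of them is algebraic and passes
through an axially symmetric monopole.

\subsection{Earlier work}

Case (a) is $M$ itself. Case (b) comes from the monopoles symmetric under
the inversion of $\R^3$; see Hitchin, Manton and Murray \cite{HMM} for
symmetric monopoles in general. For $k=3$, Houghton and Sutcliffe
\cite{HS} showed that this locus is an Atiyah--Hitchin manifold.
Bielawski \cite{B1} found a totally geodesic Atiyah--Hitchin submanifold
for every $k$, and this is case (d). The spaces \eqref{list} are Cartan
subalgebras of the simple subalgebras of $\mathfrak{sl}_k$ containing a
principal $\mathfrak{sl}_2$, as listed by Dynkin. Thus (c) is to be
expected from the theory of Nahm's equations for a general compact group
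\cite{B2}. What is new in Theorem \ref{main} is that there is nothing
else. To our knowledge, this was not known for any $k\geq3$.

The analogous question was answered by Tasaki \cite{T} for quaternionic
symmetric spaces, and by Verbitsky \cite{V2} for Hilbert schemes of a
generic K3 surface. These proofs rely on homogeneity and on the
cohomology of a compact manifold, respectively. We have neither at our
disposal.

\subsection{Periods and walls: an outline of the proof}

Each point of $Y$ has a spectral curve. The form $d\log p$ defines an
integral cohomology class on this curve, which is essentially the
Ercolani--Sinha vector \cite{ES}. After ordering the roots, we have such
a class for every monomial in $p_1,\dots,p_k$.

The twistor lines through one point of the twistor space of $Y$ sweep out
an open set. This makes meromorphic functions on that space behave like
algebraic functions. By an argument of the kind used by Ax \cite{Ax}, we
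find a torus $T_\ga$ whose orbits are tangent to $Y$, and such that the
classes of $T_\ga$-invariant monomials have constant Hodge norm. On the
other hand, when monopoles move apart, the spectral curve develops long
necks which make the Hodge norm large. Comparing the two facts, we see
that the roots $\eta_i$ move only in the directions of $\ga$.

The rest is a study of the walls $\eta_i=\eta_j$. The holomorphic
symplectic form is non-degenerate on $Y$, and this forces each wall to be
the mirror of a reflection. Very few configurations have this property.

\subsection{Contents}

\begin{itemize}
\item Section \ref{prelim} collects the known facts about twistor spaces
and monopoles which we need.
\item In Section \ref{examples} we check that the subvarieties $Z(\ga)$
are trianalytic.
\item In Section \ref{asymptotics} we estimate $\eta$ and $p$ on the
spectral curve of a distant monopole.
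\item In Section \ref{periods} we construct the torus $T_\ga$.
\item In Section \ref{roots} we show that the roots move along $\ga$.
\item Section \ref{walls} treats the walls and completes the proof of
Theorem \ref{main}.
\end{itemize}

\section{Monopoles and their twistor space}\label{prelim}

\subsection{Twistor lines}

Let $N$ be a connected hyperk\"ahler manifold of real dimension $4m$, and
$\Tw(N)\cong N\times\C P^1$ its twistor space. We denote the coordinate
on $\C P^1$ by $\zeta$, and the fibre over $\zeta$ by $N_\zeta$. A point
$z\in N$ gives a holomorphic section $s_z$, called {\bf horizontal}. The
following facts are standard; see \cite{HKLR} and \cite[Sections 7, 8]{V1}.

\begin{claim}\label{twistor}
\begin{description}
\item[(i)] The normal bundle of $s_z$ is $\calo(1)^{2m}$. The sections
close to the horizontal ones form a connected complex manifold $\Sec$,
which is a complexification of $N$. Its real points are the horizontal
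sections.
\item[(ii)] The sections which pass through a given point, and are close
to the horizontal one, cover a non-empty open subset of $\Tw(N)$.
\item[(iii)] Write $TN\otimes\C=E\otimes\C^2$, with $E$ a quaternionic
bundle. The vertical tangent bundle of $\Tw(N)$ is $E\otimes\calo(1)$,
and it carries an $\calo(2)$-valued symplectic form. The holomorphic
sections of $E$ over $\Tw(N)$ are the parallel sections of $E$ over $N$.
\end{description}
\end{claim}

\begin{claim}\label{extend}
Let $Y$ be a trianalytic submanifold of a complete hyperk\"ahler manifold
$M$. Then a neighbourhood of any point of $Y$ extends to a triholomorphic
isometric immersion $N\to M$, where $N$ is complete, simply connected and
hyperk\"ahler, and $\dim N=\dim Y$.
\end{claim}

\begin{pf}
The submanifold $Y$ is totally geodesic (see \cite[Section 3]{V1}). In a
complete real analytic Riemannian manifold, a totally geodesic germ
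extends to a complete totally geodesic immersion \cite{He}. Its tangent
spaces are obtained by parallel transport, so they are quaternionic. Take
the universal cover.
\end{pf}

Such an $N$ is Ricci-flat. The gradient estimate of Cheng and Yau
\cite{CY}, applied to $\sup_{B_r}u-u$ on large balls $B_r$, gives the
following statement.

\begin{claim}\label{liouville}
A real harmonic function $u$ on $N$ with
$\liminf_{r\to\infty}r^{-1}\sup_{B_r}u\leq0$ is constant.
\end{claim}

\subsection{Nahm data and spectral curves}

We recall the description of $M$ due to Hitchin, Donaldson, Hurtubise,
Atiyah and Nakajima \cite{H2,Do,Hu,AH,N}; see also \cite{B2,B3,HMM}.
Signs and constant factors vary in the literature, and play no role below.

A point of $M$ is represented by traceless Hermitian $k\times k$ matrices
$T=(T_1,T_2,T_3)$ depending on $t\in(0,2)$. They have simple poles at
both ends, with fixed residues defining the irreducible representation of
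$\mathfrak{su}(2)$. In a gauge where the connection on $(0,2)$ is trivial,
they satisfy Nahm's equations $\dot A=[A_+,A]$, where
\[
 A=(T_1+\1T_2)+2T_3\zeta-(T_1-\1T_2)\zeta^2,\qquad
 A_+=T_3-(T_1-\1T_2)\zeta .
\]
The metric on $M$ is the quotient of the $L^2$-metric by the gauge group.
It is complete, and rotations of $\R^3$ act by isometries.

The twistor space $\Tw(M)$ is glued from two copies of $\C\times\Rat$ by
\begin{equation}\label{gluing}
 \tilde\zeta=\zeta^{-1},\qquad \tilde\eta=\zeta^{-2}\eta,\qquad
 \tilde p(\tilde\eta)=e^{-2\eta/\zeta}p(\eta)\mod q .
\end{equation}
The real structure maps $(\zeta,\eta_i,p_i)$ to the point with coordinates
$(-\bar\zeta,-\bar\eta_i,\pm\bar p_i^{\,-1})$ in the other chart, with a
constant sign. Where the roots are distinct, the symplectic form on $\Rat$
is $\sum d\log p_i\wedge d\eta_i$. The fibres of $(q,p)\mapsto q$ are
Lagrangian.

Along the horizontal section $s_z$ we have $q=\det(\eta-A)$. The equation
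$q=0$ defines the {\bf spectral curve} $S_z$ in the total space of
$\calo(2)$, and $p$ is an invertible function on the part of $S_z$ over
$\C$. Its value at $(\zeta,\eta)$ is the holonomy of $\dot\psi=A_+\psi$ on
the eigenline $A\psi=\eta\psi$. In particular,
\begin{equation}\label{holonomy}
 |p(\zeta,\eta)|=\lim_{\delta\to0}|\psi(2-\delta)|\big/|\psi(\delta)| .
\end{equation}

Let $z_*\in M$ be the monopole with $s_{z_*}(0)=(\eta^k,1)$. It is the
axially symmetric monopole, and its spectral curve is the union of the
$k$ lines
\begin{equation}\label{axial}
 \eta=\tfrac{\pi}{2}\1\rho_i\,\zeta,\qquad i=1,\dots,k
\end{equation}
(\cite{H1}, \cite{HMM}). By \eqref{gluing}, $p$ is bounded on each line.
Hence $p\equiv1$ and $\tilde p\equiv(-1)^{k-1}$ along $s_{z_*}$.

\begin{lemma}\label{reduced}
(Hitchin) A spectral curve has no multiple components.
\end{lemma}

\begin{pf}
Along a multiple component we may differentiate \eqref{gluing} in $\eta$,
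obtaining
$\partial_\eta\log p-\zeta^{-2}\partial_{\tilde\eta}\log\tilde p=2/\zeta$.
Sum over the sheets of the reduced component. The left side becomes a
Laurent series without the term $\zeta^{-1}$, which is a contradiction.
\end{pf}

\section{The four subvarieties}\label{examples}

\begin{definition}
Let $\ga$ be a rational subspace as in the Introduction, and
$c\in(\C^*)^k$, $\prod c_i=1$. Then $\Rat(\ga,c)\subset\Rat$ is the
closure of the set of pairs with distinct roots such that, for some
ordering, $(\eta_i)\in\ga_\C$ and $(p_i)\in cT_\ga$.
\end{definition}

This is an irreducible algebraic variety of dimension $2\dim\ga$. It is
preserved by the gluing maps \eqref{gluing}.

\begin{lemma}\label{continuation}
Let $Y\subset M$ be a submanifold of real dimension $4\dim\ga$ such that
$s_z(\zeta)\in\Rat(\ga,c)$ for all $z\in Y$ and all $\zeta$. Then the set
$Z_\zeta=\{z\in M\;|\;s_z(\zeta)\in\Rat(\ga,c)\}$ does not depend on
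$\zeta$. In particular, it is trianalytic.
\end{lemma}

\begin{pf}
The set $Z_{\zeta'}$ is defined by real analytic functions on $M$. They
vanish on $Y$, which contains an open subset of the smooth part of
$Z_\zeta$. This smooth part is connected and dense. Therefore
$Z_\zeta\subset Z_{\zeta'}$, for all $\zeta,\zeta'$.
\end{pf}

\begin{proposition}\label{existence}
For $\ga$ in the list \eqref{list}, $Z(\ga)$ is trianalytic.
\end{proposition}

\begin{pf}
Case (a) is trivial. Near the locus $p=1$, write
$\log p=\sum_{j=1}^k u_j\eta^{j-1}$ modulo $q$, and put
$\sigma_j=\frac1j\sum\eta_i^j$. Then $(\sigma_j,u_j)_{j\geq2}$ are Darboux
coordinates on $\Rat$.

Let $D$ be the set of even numbers in $[2,k]$ in case (b), $\{2,6\}$ in
case (c), and $\{2\}$ in case (d). It has $m=\dim\ga$ elements. On $\ga$,
the $\sigma_j$ with $j\in D$ are independent, and the other $\sigma_j$ are
weighted homogeneous polynomials in them, without linear terms. Hence the
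image $B$ of $\ga_\C$ in the space of polynomials $q$ is smooth.

For $j\in D$ put $P_j=\eta^{j-1}$, except that in case (c)
\[
 P_6=\eta\,(\eta^2-\sigma_2/2)\,(\eta^2-\sigma_2/3).
\]
If $(\eta_i)\in\ga_\C$, then $(P_j(\eta_i))_i\in\ga_\C$. Only $P_6$ in
case (c) needs a check. The roots are then $0,\pm x,\pm y,\pm w$, with
$x+y+w=0$ and $\sigma_2=x^2+y^2+w^2$. The polynomial $P_6$ is odd, and
$P_6(x)=xyw(x^2-\sigma_2/3)$, so that $P_6(x)+P_6(y)+P_6(w)=0$. When the
roots are distinct, these $m$ vectors are a basis of $\ga_\C$, because the
$P_j$ have distinct degrees less than $k$.

Consider the submanifold
\[
 V=\Big\{(q,p)\;\Big|\;q\in B,\ \ p=\exp\sum_{j\in D}v_jP_j,\ \
 v_j\text{ small}\Big\}\subset\Rat(\ga,1).
\]
Where the roots are distinct, $V$ is locally $\ga_\C\times T_\ga$, which
is symplectic since $\ga$ is real. At $(\eta^k,1)$ its tangent space is
spanned by $\partial/\partial\sigma_j$, $\partial/\partial u_j$, $j\in D$,
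and is symplectic as well.

Since $\rho\in\ga$, the section $s_{z_*}$ lies in $\C\times V$ in the
first chart, and in $\C\times(-1)^{k-1}V$ in the second. By
\eqref{gluing}, these two pieces form a submanifold
$\mathcal Y\subset\Tw(M)$ near $s_{z_*}$. Its germ is preserved by the
real structure. It is enough to check this over a general $\zeta$, where
it holds because $\ga$ is real and invariant under reversal of the
coordinates. The normal bundle of $s_{z_*}$ in $\mathcal Y$ is a subbundle
of $\calo(1)^{2k-2}$ with a non-degenerate $\calo(2)$-valued form. Hence
it is $\calo(1)^{2m}$.

Thus the sections of $\mathcal Y$ near $s_{z_*}$ form a complex manifold
of dimension $4m$ with a real structure. By Claim \ref{twistor} (i), its
real points are horizontal sections. They give a submanifold $Y\subset M$
of real dimension $4m$, to which Lemma \ref{continuation} applies.
\end{pf}

\section{Spectral curves of distant monopoles}\label{asymptotics}

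For $x\in\R^3$ put
\begin{align*}
 \eta_x(\zeta)&=(x_1+\1x_2)+2x_3\zeta-(x_1-\1x_2)\zeta^2,\\
 h_x(\zeta)&=2x_3-2\operatorname{Re}\big((x_1-\1x_2)\zeta\big).
\end{align*}
These are the functions $\eta$ and $\log|p|$ for a monopole of charge one
placed at $x$. For each $\zeta\in\C$, a direct computation shows that
\begin{equation}\label{injective}
 \text{the linear map }\ x\mapsto(\eta_x(\zeta),h_x(\zeta))\
 \text{ is injective.}
\end{equation}
We write $\|\eta\|=|\eta|/(1+|\zeta|^2)$. It is well known that a
divergent sequence of monopoles splits into clusters
(\cite[Chapter 3]{AH}, \cite{B4}). We need the following quantitative form
of this fact, and the rest of the section is its proof.

\begin{proposition}\label{estimate}
\begin{description}
\item[(i)] On $S_z$ we have $\|\eta\|\leq C(1+\dist(z,z_*))$.
\item[(ii)] Let $z_n\in M$ and $d_n\geq2+\dist(z_n,z_*)$. After passing to
a subsequence, there are sets $X_n\subset\R^3$ of at most $k$ points, and
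a finite set $F\subset\C P^1$, with the following property. Let
$K\subset\C P^1\setminus F$ be compact. For each connected subset of
$S_{z_n}$ lying over $K$, there is $x\in X_n$ such that
$\|\eta-\eta_x\|\leq C$ on this subset. If $K\subset\C$, then also
\[
 \big|\log|p|-h_x\big|\leq C\log d_n
\]
on it. Here $C$ depends on $K$ but not on $n$, for $n$ large.
\end{description}
\end{proposition}

For a triple $T$ of Hermitian matrices, put
\[
 \varepsilon^2=\sum_{i<j}\big|[T_i,T_j]\big|^2,\qquad
 \varphi=\1\operatorname{tr}(T_1[T_2,T_3]).
\]
As in \cite{K}, we regard Nahm's equations as the gradient flow of
$\varphi$.

\begin{lemma}\label{commuting}
We have $|\varphi|\leq C\varepsilon^{3/2}$, and $T$ is within
$C\varepsilon^{1/2}$ of a commuting Hermitian triple. The constant depends
only on $k$.
\end{lemma}

\begin{pf}
Use induction on $k$. Subtracting scalars, we may assume that the $T_i$
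are traceless. If $|T|^2\leq\varepsilon$, both assertions are obvious.
Otherwise let $T_1$, say, have the largest norm. Its spectrum has a gap of
length at least $c|T|$, which splits $\C^k$ into two blocks. The
off-diagonal blocks of $T_2$, $T_3$ have norm at most
$C\varepsilon/|T|\leq C\varepsilon^{1/2}$. Deleting them, we obtain a
block diagonal triple with commutators $O(\varepsilon)$, and we change
$\varphi$ by $O(\varepsilon^2/|T|)=O(\varepsilon^{3/2})$. Now apply the
induction hypothesis to each block.
\end{pf}

\noindent{\bf The proof of Proposition \ref{estimate}.}
Write $z,d$ for $z_n,d_n$, and let $T^*$ be Nahm data of $z_*$. Lifting a
shortest path from $z_*$ to $z$, we find a gauge in which
\begin{equation}\label{L2}
 \|T-T^*\|_{L^2(0,2)}\leq C\dist(z,z_*).
\end{equation}
The eigenvalues of $A$ do not depend on $t$, so this implies (i).

Along a solution, $\varphi$ is monotone, and
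$|\dot\varphi|=\varepsilon^2\geq c|\varphi|^{4/3}$. Since $\varphi$ does
not blow up inside $(0,2)$, we get $|\varphi(t)|\leq C\min(t,2-t)^{-3}$.
Thus $\int_\delta^{2\delta}\varepsilon^2\leq C\delta^{-3}$ for
$\delta\leq1/2$, and $\int_\delta^{2\delta}\varepsilon^{1/2}\leq C$ by
H\"older's inequality. The same holds at the other end. Therefore the
function $\kappa=1+\varepsilon^{1/2}$ satisfies
\begin{equation}\label{kappa}
 \int_\delta^{2-\delta}\kappa\,dt\leq C\log(1/\delta),
\end{equation}
and $\kappa(t_0)\leq C$ for some $t_0$. Let $X_n$ be the joint spectrum of
the commuting triple which Lemma \ref{commuting} attaches to $T(t_0)$.

If a normal matrix is perturbed by a matrix of norm $e$, its spectrum
moves by at most $Ce$ in the Hausdorff metric. Hence, for every $\zeta$,
the fibre of $S_z$ is within bounded Hausdorff distance of
$\{\eta_x(\zeta)\;|\;x\in X_n\}$. Let $y$ be a joint eigenvalue of the
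commuting triple attached to $T(t)$. In the same way, for each $\zeta$
there is $x\in X_n$ with $\|\eta_{y-x}(\zeta)\|\leq C\kappa(t)$. Among
$2k+1$ fixed values of $\zeta$, three have the same $x$, and so
$|y-x|\leq C\kappa(t)$. Consequently,
\begin{equation}\label{diagonal}
 T(t)=D(t)+O(\kappa(t)),
\end{equation}
where $D(t)$ is a commuting triple with joint eigenvalues in $X_n$.

Pass to a subsequence along which the directions of the differences
$x-x'$, for distinct $x,x'\in X_n$, converge. Let $F$ be the set of limits
of the zeros of $\eta_{x-x'}$. For large $n$,
\begin{equation}\label{separation}
 \|\eta_x-\eta_{x'}\|\geq c\,|x-x'|\quad\text{on }K.
\end{equation}
The curve $S_z$ is covered by at most $k$ closed tubes
$\|\eta-\eta_x\|\leq C$. By \eqref{separation}, two tubes meet over $K$
only if $|x-x'|$ is bounded. This gives the first estimate of (ii).

Now let $(\zeta,\eta)\in S_z$, with $\zeta\in K\subset\C$ and
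$\|\eta-\eta_x\|\leq C$. Let $\psi(t)$ be the corresponding eigenvector,
normalized to have length one, and
$\xi(t)=\langle T(t)\psi,\psi\rangle\in\R^3$. This vector is gauge
invariant, and \eqref{holonomy} reads
\[
 \log|p|-h_x(\zeta)
 =\frac12\lim_{\delta\to0}\int_\delta^{2-\delta}h_{\xi(t)-x}(\zeta)\,dt .
\]
Let $\psi_j$ be the coordinates of $\psi$ in an eigenbasis of $D(t)$, with
joint eigenvalues $x_j$. By \eqref{diagonal} and \eqref{separation},
$\sum|\psi_j|^2|x_j-x|^2\leq C\kappa^2$. Hence $|\xi-x|\leq C\kappa$. By
\eqref{kappa}, the interval $[d^{-2},2-d^{-2}]$ contributes $O(\log d)$ to
the integral.

For $t<d^{-2}$, use the gauge \eqref{L2} and write $T=\tau/t+e(t)$, where
$\tau$ is the residue. Then $\int_0^{d^{-2}}|e|\leq C$. The residue of $A$
is a regular nilpotent matrix, so $\psi$ is within $Ct(|\eta|+|e|)$ of a
unit vector in its one-dimensional kernel. Therefore
$\xi=\xi_0/t+O(d+|e|)$, where $\xi_0$ depends only on $\zeta$. Near $t=2$,
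the singular term is $\xi_0/(t-2)$, with the same $\xi_0$, because the two
residues are conjugate. The singular terms cancel in the limit. Since
$|x|\leq Cd$, the two ends contribute $O(1)$. $\blacksquare$

\section{Periods on the twistor space}\label{periods}

From now on, $N\to M$ is an immersion as in Claim \ref{extend}, with
$\dim_\R N=4m>0$. The twistor space $\cZ=\Tw(N)$ is simply connected and
is immersed in $\Tw(M)$.

\subsection{Ordering the roots}

By Lemma \ref{reduced}, the roots of $q$ are distinct at a general point
of $\cZ$. Take an irreducible component of the space of orderings of the
roots, and let $\cZ'$ be its normalization. This is a finite Galois cover
of $\cZ$, with group $\Gamma\subset S_k$. The $\eta_i$ are sections of
$\calo(2)$ on $\cZ'$. By \eqref{gluing},
\[
 \theta_i:=d\log p_i=d\log\tilde p_i+d(2\eta_i/\zeta)
\]
is a closed meromorphic 1-form on $\cZ'$. For $a\in\Z^k$ we write
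$a\cdot\eta=\sum a_i\eta_i$ and $p^a=\prod p_i^{a_i}$.

For $s\in\Sec$, let $\Sigma_s$ be the normalization of the preimage of $s$
in $\cZ'$. We call $s$ {\bf general} if it lies outside a suitable proper
analytic subset of $\Sec$. The general sections form a connected set, over
which the $\Sigma_s$ are a smooth family. The points $z$ with $s_z$
general are dense in $N$. The form $\theta_i$ has no residues on
$\Sigma_s$, and it defines a locally constant class
\[
 \gamma_i=\big[\theta_i/2\pi\1\big]\in H^1(\Sigma_s,\Z).
\]

\begin{lemma}\label{connected}
For general $s$, the curve $\Sigma_s$ is connected.
\end{lemma}

\begin{pf}
The evaluation map $\Sec\times\C P^1\to\cZ$ is a submersion. It has a
continuous section, given by the horizontal lines. Therefore the pullback
of $\cZ'$ to $\Sec\times\C P^1$ is irreducible. To a general point of this
pullback, attach the stabilizer in $\Gamma$ of the component of $\Sigma_s$
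through it. This subgroup is locally constant, hence constant; call it
$\Gamma_0$. The cover $\cZ'/\Gamma_0\to\cZ$ splits completely over a
general section. By Claim \ref{twistor} (ii), every divisor of $\cZ$ is
met transversally by some general section. Thus this cover is unramified
in codimension one, hence unramified. Since $\cZ$ is simply connected,
$\Gamma_0=\Gamma$.
\end{pf}

\subsection{Meromorphic functions}

Let $\cM$ be the field of meromorphic functions on $\cZ'$. The next lemma
is a case of Andreotti's theorem on pseudoconcave spaces \cite{An}. Twistor
lines give a short direct proof.

\begin{lemma}\label{algebraic}
Algebraically independent elements of $\cM$ have generically independent
differentials.
\end{lemma}

\begin{pf}
This property passes to algebraic extensions, so we may work on $\cZ$. Let
$f=(f_1,\dots,f_r)$ be meromorphic on $\cZ$, of generic rank $e$. We have
to show that its image lies in an algebraic variety of dimension at most
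$e$. Choose a point $P$, over $\zeta_0\in\C$, near which $f$ is a
holomorphic submersion onto an $e$-dimensional germ $V\subset\C^r$.

Consider the rational maps $g$ from $\C P^1$ to $\C^r$, of degree at most
$n$, such that $g(\zeta_0)=f(P)$ and the germ of $g$ at $\zeta_0$ lies in
$V$. These are polynomial conditions on the Taylor coefficients of $g$. So
such maps form a constructible family. Their images sweep out a
constructible set $V_n$, and $\dim V_n\leq e$ because the evaluation map
takes values in $V$ for $\zeta$ near $\zeta_0$. For every section $s$
through $P$, the map $f\circ s$ belongs to one of these families. By Claim
\ref{twistor} (ii) and Baire's theorem, $f$ maps an open set into the
closure of some $V_n$.
\end{pf}

\begin{lemma}\label{subspace}
There is a $\Gamma$-invariant subspace $\gb\subset\C^k$ such that
\begin{description}
\item[(i)] for $b\in\gb$, the vector field
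$V_b=\sum b_ip_i\,\partial/\partial p_i$ is tangent to $\cZ'$ where the
roots are distinct;
\item[(ii)] for $a\in\gb^\perp$, we have
$a\cdot\theta=\sum g_j\,df_j$, with $f_j,g_j\in\cM$.
\end{description}
\end{lemma}

\begin{pf}
The forms $d\zeta,d\eta_i,\theta_i$ span the cotangent space at a general
point. Hence the space $\mathcal D$ of meromorphic vector fields on $\cZ'$
has dimension $2m+1$ over $\cM$. Let $\mathcal D_0\subset\mathcal D$
consist of the fields which annihilate $\cM$. Since $\zeta,\eta_i\in\cM$,
the map $\theta=(\theta_i)$ embeds $\mathcal D_0$ in $\cM^k$.

Let $X\in\mathcal D$, $V\in\mathcal D_0$. Then $[X,V]\in\mathcal D_0$.
Since $\theta$ is closed,
\[
 \theta([X,V])=X(\theta(V))-V(\theta(X))=X(\theta(V)).
\]
Thus the subspace $\theta(\mathcal D_0)\subset\cM^k$ is preserved by all
$X\in\mathcal D$. Its basis in reduced echelon form is therefore constant,
that is, $\theta(\mathcal D_0)=\gb\otimes\cM$ with $\gb\subset\C^k$. This
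gives (i). For $a\in\gb^\perp$, the form $a\cdot\theta$ vanishes on
$\mathcal D_0$, which is the annihilator of the span of $d\cM$. This gives
(ii).
\end{pf}

The {\bf Hodge norm} of a class in $H^1(\Sigma_s,\R)$ is the $L^2$-norm of
its harmonic representative.

\begin{proposition}\label{lattice}
There is a $\Gamma$-invariant saturated sublattice $\Lambda\subset\Z^k$
such that
\begin{description}
\item[(i)] $V_b$ is tangent to $\cZ'$ for all $b$ in
$\ga:=\Lambda^\perp\subset\R^k$;
\item[(ii)] for $a\in\Lambda$, the Hodge norm of
$a\cdot\gamma\in H^1(\Sigma_s,\Z)$ is the same for all general $s$.
\end{description}
\end{proposition}

\begin{pf}
Let $f$ be the meromorphic map from $\cZ'$ to $\C^r$ whose components are
$\zeta$, the $\eta_i$, and the functions of Lemma \ref{subspace} (ii) for
a basis of $\gb^\perp$. Let $Q$ be the smooth part of the Zariski closure
of its image. By Lemma \ref{algebraic}, $f$ is generically a submersion
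onto $Q$. Hence, for $a\in\gb^\perp$, the form $a\cdot\theta$ is the
pullback of a {\em closed} holomorphic 1-form on $Q$.

For general $s$, the map $f$ is birational on $\Sigma_s$. Let $\mathcal H$
be the Zariski closure of the set of curves $f(\Sigma_s)$ in the Chow
variety of $\C P^r$. Replace $\mathcal H$ by a smooth Zariski open subset
over which the normalized curves form a smooth family, and the points
mapping outside $Q$ form an \'etale multisection. For $a\in\gb^\perp$, the
restriction of $a\cdot\gamma$ to the complement of these points comes from
$H^1(Q,\C)$. Since restriction is injective on $H^1$, the class
$a\cdot\gamma$ is invariant under $\pi_1(\mathcal H)$.

Let $\Lambda_1$ be the set of $a\in\Z^k$ such that $a\cdot\gamma$ is
invariant under $\pi_1(\mathcal H)$, and
$\Lambda=\bigcap_{g\in\Gamma}g\Lambda_1$. The monodromy is defined over
$\Z$, and $\gb$ is $\Gamma$-invariant. Hence
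$\gb^\perp\subset\Lambda\otimes\C$, so that $\ga\subset\gb$. This proves
(i). By the theorem of the fixed part \cite[4.1.2]{De}, the Hodge
components of an invariant class are flat. Therefore its Hodge norm is
constant, which proves (ii).
\end{pf}

Up to sign, $V_b$ is the Hamiltonian vector field of $b\cdot\eta$. Since
it is tangent to the symplectic submanifold $N_\zeta$, it is also the
Hamiltonian vector field of $b\cdot\eta$ on $N_\zeta$.

\section{The roots move along a rational subspace}\label{roots}

A function on $\cZ'$ is called {\bf vertically constant} if it is locally
constant on the fibres of $\zeta$. Our goal in this section is the
following statement.

\begin{theorem}\label{linear}
For every $a\in\Lambda$, the function $a\cdot\eta$ is vertically constant.
\end{theorem}

A multiple of $a$ is the sum of a $\Gamma$-invariant vector and of a
vector of $\Lambda$ with zero $\Gamma$-average. We treat the two summands
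in Propositions \ref{centres} and \ref{necks}.

\subsection{Long necks and the Hodge norm}

\begin{proposition}\label{necks}
Let $a\in\Lambda$, $\sum_{g\in\Gamma}ga=0$. Then $y=a\cdot\eta$ is
vertically constant.
\end{proposition}

\begin{pf}
Suppose not. Then some elementary symmetric function of the conjugates of
$y$ is a non-constant holomorphic function on some $N_\zeta$. By Claim
\ref{liouville}, it grows at least linearly. Hence there are general
points $z_n\in N$, and $d_n\to\infty$ as in Proposition \ref{estimate},
such that on $\Sigma_n=\Sigma_{s_{z_n}}$ we have
\[
 R_n:=\max_{\Sigma_n}\|y\|\geq c\,d_n^{1/|\Gamma|}.
\]
In particular, $\log d_n=o(R_n)$.

Apply Proposition \ref{estimate}. After a rotation, we may assume that
$\infty\notin F$. There are at most $k^k$ vectors of the form
$R_n^{-1}\sum a_ix_i$, $x_i\in X_n$. Along a subsequence, each of them
converges or tends to infinity. Let $X\subset\R^3$ be the finite set of
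limits. Let $K$ be the complement of small disjoint open discs centred at
the points of $F$, whose boundaries contain no branch points. Put
$u=\log|p^a|$. For large $n$, each connected component of the preimage of
$K$ in $\Sigma_n$ has a {\bf label} $x\in X$, such that
\begin{equation}\label{labels}
 \|y/R_n-\eta_x\|=o(1)\ \text{ on it},\qquad
 u/R_n-h_x=o(1)\ \text{ on its boundary}.
\end{equation}

Let $\Delta$ be one of the closed discs, $\zeta_0$ its centre, and $U$ a
connected component of its preimage in $\Sigma_n$. We claim that all
boundary circles of $U$ have the same label, if $\Delta$ is small in terms
of $X$ and $n$ is large.

The boundary values of $y/R_n$ lie in small disjoint discs around the
distinct points of the form $\eta_x(\zeta_0)$, $x\in X$. By the argument
principle, $y/R_n$ maps $U$ into the union of these discs. Since $U$ is
connected, $\eta_x(\zeta_0)$ is the same for all labels of $\partial U$.

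If these labels are not all equal, then by \eqref{injective} neither are
the numbers $h_x(\zeta_0)$. By \eqref{labels}, there is then an interval
$J$ of length $|J|\geq cR_n$ which contains no boundary value of $u$ and
has boundary values on both sides. Let $\Omega=U\cap u^{-1}(J)$. For a
regular value $t\in J$, the level set $U\cap\{u=t\}$ is a non-empty closed
curve, and the form $*du=d\arg p^a$ is positive on it. Its integral is
$2\pi w$, where $w\geq1$ is an integer independent of $t$. The harmonic
representative $\alpha$ of $2\pi\,a\cdot\gamma$ has the same periods as
$*du$. Therefore
\[
 \int_\Omega du\wedge\alpha=2\pi w|J|=\int_\Omega du\wedge *du .
\]
By the Cauchy--Schwarz inequality,
$\|\alpha\|_{L^2}^2\geq2\pi w|J|\geq2\pi cR_n$. For large $n$, this
contradicts Proposition \ref{lattice} (ii). The claim follows.

By Lemma \ref{connected}, only one label $x$ occurs on $\Sigma_n$. The sum
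of the conjugates of $y$ vanishes, so $x=0$. Then $y/R_n\to0$ over $K$,
and also over the discs, by the maximum principle. This contradicts the
definition of $R_n$.
\end{pf}

\subsection{Components of the spectral curve}

\begin{proposition}\label{centres}
For each $\Gamma$-orbit $I\subset\{1,\dots,k\}$, the function
$y_I=\sum_{i\in I}\eta_i$ is vertically constant.
\end{proposition}

\begin{pf}
The function $\prod_{i\in I}p_i$ is defined and invertible on the part of
$\cZ$ over $\C$, which is simply connected. Let $\ell_I$ be its logarithm,
and $\tilde\ell_I=\ell_I-2y_I/\zeta$. By \eqref{gluing}, both $\ell_I$ and
$\zeta\tilde\ell_I$ are holomorphic sections of $\calo(1)$ on $\cZ$. Their
fibrewise Hamiltonian vector fields are holomorphic sections of $E$, and
so they are parallel (Claim \ref{twistor} (iii)). Let $E_0\subset E$ be
the subbundle which they span, for all $I$. The real structure exchanges
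the two kinds of sections, up to sign and additive constants, permuting
the orbits. Hence $E_0\otimes\C^2$ is the complexification of a parallel
real distribution $\mathcal P\subset TN$. For each $\zeta$, the function
$y_I$ is affine along geodesics and constant along $\mathcal P^\perp$.

Let $\eta'$ be the component of $(\eta_i)$ orthogonal to the
$\Gamma$-invariant vectors. The projection of $\eta'$ to
$\Lambda\otimes\C$ is vertically constant by Proposition \ref{necks}. If
$b\in\ga$ is orthogonal to the invariant vectors, then $V_b$ annihilates
$\ell_I$ and $\tilde\ell_I$. In other words, $b\cdot\eta$ Poisson commutes
with these functions, and so it is constant along $\mathcal P$. Thus the
$\Gamma$-invariant polynomials in $\eta'$ are constant along $\mathcal P$,
and $\|\eta'\|$ is bounded on each leaf of $\mathcal P$.

Suppose that the proposition fails. Then there is a geodesic tangent to
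$\mathcal P$ along which some $y_I$ is not constant. Let $z_n$ be its
point at time $n$, and $S_I\subset S_{z_n}$ the curve swept out by the
$\eta_i$, $i\in I$. On $S_I$ we have $\eta=y_I/|I|+O(1)$. Apply
Proposition \ref{estimate}, with $d_n=O(n)$. It shows that
$\eta/n\to\eta_{x_I}$ on $S_I$, for some $x_I\in\R^3$. The $x_I$ are not
all zero, and $\sum|I|x_I=0$. So $x=x_I-x_J\neq0$ for some orbits $I,J$.

Let $\zeta_0\in\C$ be a zero of $\eta_x$. By \eqref{injective}, there is a
closed disc $\Delta$ around $\zeta_0$ on which $h_x$ does not vanish. We
may assume that $\partial\Delta$ avoids $F$ and the zeros of $\eta_x$.
Over $\partial\Delta$, we have $n^{-1}\log|p|-h_{x_I}\to0$ on $S_I$. By
the maximum principle, this holds over all of $\Delta$. The same is true
for $J$. By Rouch\'e's theorem, applied to the resultant, $S_I$ and $S_J$
intersect over $\Delta$ for large $n$. Since $p$ is a function on
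$S_{z_n}$, it has a single value at an intersection point. Hence
$\min_\Delta|h_x|=o(1)$, which is a contradiction.
\end{pf}

This completes the proof of Theorem \ref{linear}.

\section{Walls and mirrors}\label{walls}

\subsection{Every wall is a mirror}

Fix $\zeta\in\C$ such that the roots are distinct at a general point of
$N_\zeta$. By Lemma \ref{reduced}, this excludes finitely many values. Let
$N'$ be the normalization of an irreducible component of the fibre of
$\cZ'$ over $\zeta$, and $G\subset\Gamma$ its Galois group over $N_\zeta$.
By Theorem \ref{linear}, the ordered roots give a $G$-equivariant map
$\eta:N'\to B$, where $B\subset\C^k$ is an affine subspace parallel to
$\ga_\C$. The group $G$ acts on $B$ faithfully.

All fibres of $\eta$ are isotropic, so they have dimension at most $m$.
Hence the generic rank of $\eta$ is at least $m$, and $\dim\ga\geq m$. On
the other hand, the fields $V_b$, $b\in\ga$, are tangent to the fibres.
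Therefore $\dim\ga=m$, and $\eta$ is dominant. A {\bf wall} is a
hyperplane in $B$ given by an equation $\eta_i=\eta_j$.

\begin{proposition}\label{mirror}
Let $H$ be a wall. Then $\eta(N')$ contains an open subset of $H$, and $G$
contains a reflection with mirror $H$.
\end{proposition}

\begin{pf}
The product of the $G$-conjugates of $\eta_i-\eta_j$ is a non-constant
holomorphic function on $N_\zeta$. It has polynomial growth, by
Proposition \ref{estimate} (i). If it had no zeros, the logarithm of its
modulus would contradict Claim \ref{liouville}. Hence $\eta_i-\eta_j$
vanishes on a divisor in $N'$. This divisor has dimension $2m-1$, and the
fibres have dimension at most $m$. So its image contains an open subset of
$H$.

Let $P\in N'$ be a point over a general point of $H$. A non-trivial
element of $G$ which fixes $P$ fixes $H$ pointwise, and is the required
reflection. Suppose that there is no such element. Then $N'\to N_\zeta$ is
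an isomorphism near $P$. For $b\in\ga$, the Hamiltonian vector field of
$b\cdot\eta$ extends $V_b$ holomorphically over $P$. By continuity, it
satisfies $V_b\eta_l=0$ and $V_b\log p_l=b_l$ for all $l$. Along its
integral curve through $P$ we have $\eta_i=\eta_j$, and therefore
$p_i=p_j$. Thus $b_i=b_j$ for all $b\in\ga$. This is impossible, because
$H\neq B$.
\end{pf}

\begin{proposition}\label{coset}
There is $c\in(\C^*)^k$ such that $(\eta_i)\in\ga_\C$ and
$(p_i)\in cT_\ga$ on the whole part of $\cZ'$ over $\C$.
\end{proposition}

\begin{pf}
The finite group $G$ has a fixed point $o\in B$, which lies on all walls.
Call $i,j$ equivalent if $\eta_i-\eta_j$ is constant on $B$. There are at
least two classes, since $\sum\eta_i=0$ and $\dim B>0$. We have $o_i=o_j$
whenever $i,j$ are not equivalent. Hence all $o_i$ are equal, and $o=0$.
Thus $B=\ga_\C$ for almost all $\zeta$, that is, $a\cdot\eta=0$ on $\cZ'$
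for $a\in\Lambda$.

By \eqref{gluing}, $p^a$ is now a holomorphic function on all of $\cZ'$.
Holomorphic functions on $\cZ$ are constant, by Claim \ref{twistor} (ii).
The same then holds on the connected finite cover $\cZ'$.
\end{pf}

\subsection{Configurations of weights}

Let $\lambda_i\in\ga$ be the orthogonal projection of the $i$-th basis
vector of $\R^k$. The points $\lambda_i$ are distinct, they span $\ga$,
and their sum is zero. Let $L=\{\lambda_i\}$, and let $W$ be the group
generated by the orthogonal reflections along the vectors
$\lambda_i-\lambda_j$. By Proposition \ref{mirror}, $W\subset G$. Hence
$W$ is finite, and it preserves both $L$ and the lattice $\ga\cap\Z^k$.

\begin{lemma}\label{plane}
Let $\Pi$ be an affine plane such that $L\cap\Pi$ is not collinear, and
$o$ the point of $\Pi$ nearest to $0$. Then $L\cap\Pi$ is the set of
vertices of a regular $d$-gon with centre $o$, $d\in\{3,4,6\}$, possibly
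together with $o$.
\end{lemma}

\begin{pf}
The reflections along differences of points of $L\cap\Pi$ generate a
dihedral group acting on $\Pi$, with centre $o$ and $d\geq3$ mirrors.
Since $W$ preserves a lattice, $d\in\{3,4,6\}$. A line through two points
of $L\cap\Pi$ is orthogonal to a mirror, so only $d$ directions occur. An
orbit of $2d$ points on a circle would give $2d-1$ directions. Hence every
orbit other than $o$ is a regular $d$-gon. The $d$ admissible lines
through one of its vertices are the $d-1$ chords and the tangent to the
circumscribed circle.

Take an orbit of maximal radius, and any other point $\mu\in L\cap\Pi$.
Then $\mu$ lies on a chord through each vertex. These chords pair off the
vertices, and any two of them cross. So each has equally many vertices on
both sides, and is a diameter. Thus $\mu=o$.
\end{pf}

\begin{lemma}\label{configurations}
Let $m\geq2$. Then $L\setminus\{0\}$ is a single $W$-orbit. It is the set
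of vertices of a regular simplex, a regular cross-polytope, or a regular
hexagon. In the first case $0\notin L$.
\end{lemma}

\begin{pf}
Let $\lambda,\mu\in L$, $|\mu|<|\lambda|$. Apply Lemma \ref{plane} to the
plane through $\lambda$, $\mu$ and any point of $L$ off the line joining
them. Its centre must be $\mu$. Hence $\mu\perp\nu-\mu$ for all $\nu\in L$.
Summing over $\nu$, we get $\mu=0$. So the non-zero points of $L$ have the
same length, and any two of them are exchanged by a reflection. If
$0\in L$, then $L=-L$, which excludes the simplex. For $m=2$ we are done
by Lemma \ref{plane}.

Let $m\geq3$. If $W$ were reducible, any two points of $L$ would agree in
one of two complementary projections. Then all of them would agree in the
same projection, which is absurd. So $W$ is an irreducible Weyl group of
rank at least 3, and $d=6$ cannot occur. Thus every triangle in
$L\setminus\{0\}$ is either equilateral or half of a square contained in
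$L$. If all are equilateral, we have a simplex.

Otherwise take a square $v_1v_2v_3v_4$, with side $1$ after rescaling. Let
$r_i$ be the distance from $v_i$ to another non-zero point of $L$. The
triangles on the sides show that $r_i\leq\sqrt2$, and that two adjacent
$r_i$ cannot both be $\sqrt2$. The triangles on the diagonals then show
that $r_1=r_3$ and $r_2=r_4$ belong to $\{1,\sqrt2\}$. Since
$r_1^2+r_3^2=r_2^2+r_4^2$, all $r_i$ are equal to $1$. By transitivity,
each point of $L\setminus\{0\}$ is at distance $\sqrt2$ from exactly one
other, and at distance $1$ from the rest. This is a cross-polytope.
\end{pf}

\subsection{The proof of the classification theorem}

\begin{lemma}\label{scalar}
The coset $cT_\ga$ contains a point $(\omega,\dots,\omega)$, with
$\omega^k=1$.
\end{lemma}

\begin{pf}
Let $H_1,\dots,H_m\subset\ga_\C$ be the mirrors of a system of simple
reflections of $W$. They are walls. By Proposition \ref{mirror}, there is
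a point of $N'$ over $H_r$. It gives a point of $cT_\ga$ which satisfies
\begin{equation}\label{equalities}
 p_i=p_j\quad\text{whenever }\lambda_i-\lambda_j\perp H_r .
\end{equation}
These equalities hold on its whole orbit under the subtorus $\exp H_r$.
The map $T_\ga\to\prod_r T_\ga/\exp H_r$ is an isogeny. Hence these $m$
orbits have a common point, which satisfies \eqref{equalities} for all $r$.

If $m=1$, all its coordinates are equal. Let $m\geq2$. By Lemma
\ref{configurations}, the non-zero $\lambda_i$ are connected by simple
reflections, so the corresponding $p_i$ are equal. If some $\lambda_j=0$,
then the other $\lambda_i$ are orthogonal to mirrors. Every mirror is
conjugate to a simple one, so one of these $\lambda_i$ is orthogonal to
some $H_r$, and $p_j=p_i$. Finally, $\prod p_i=1$ on $cT_\ga$.
\end{pf}

\noindent{\bf The proof of Theorem \ref{main}.}
The first assertion is Proposition \ref{existence}. Given $Y$, extend a
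germ of it to $N$ by Claim \ref{extend}. By Proposition \ref{coset} and
Lemma \ref{scalar}, after acting by a root of unity we have
$s_z(\zeta)\in\Rat(\ga,1)$ for all $z\in N$ and all $\zeta$, with
$\dim\ga=m$. Since $Y$ is connected and real analytic, $Y\subset Z(\ga)$.

The variety $\Rat(\ga,1)$ contains $(\eta^k,1)$, so $z_*\in Z(\ga)$. By
Lemma \ref{continuation}, $s_{z_*}(\zeta)\in\Rat(\ga,1)$ for all $\zeta$.
By \eqref{axial}, $\rho\in\ga$ after a permutation of the coordinates.

If $m=1$, this is case (d). For $m\geq2$ apply Lemma
\ref{configurations}, noting that $\ga$ is determined by the linear
relations among the $\lambda_i$. The simplex gives case (a). The
cross-polytope, with or without its centre, gives (b). The hexagon with
its centre gives (c). For the hexagon without its centre, the coordinates
$\pm1,\pm3,\pm5$ of $\rho$ would have the form $\pm x,\pm y,\pm(x+y)$,
which is impossible by parity. $\blacksquare$

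{\small
\begin{thebibliography}{HKLR}

\bibitem[An]{An} Andreotti, A., {\em Th\'eor\`emes de d\'ependance
alg\'ebrique sur les espaces complexes pseudo-concaves}, Bull. Soc. Math.
France {\bf 91} (1963).

\bibitem[AH]{AH} Atiyah, M., Hitchin, N., {\em The geometry and dynamics
of magnetic monopoles}, Princeton University Press, 1988.

\bibitem[Ax]{Ax} Ax, J., {\em On Schanuel's conjectures}, Ann. of Math.
{\bf 93} (1971).

\bibitem[B1]{B1} Bielawski, R., {\em Existence of closed geodesics on the
moduli space of $k$-monopoles}, Nonlinearity {\bf 9} (1996).

\bibitem[B2]{B2} Bielawski, R., {\em Hyperk\"ahler structures and group
actions}, J. London Math. Soc. {\bf 55} (1997).

\bibitem[B3]{B3} Bielawski, R., {\em Monopoles and the Gibbons--Manton
metric}, Comm. Math. Phys. {\bf 194} (1998).

\bibitem[B4]{B4} Bielawski, R., {\em Monopoles and clusters}, Comm. Math.
Phys. {\bf 284} (2008).

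\bibitem[CY]{CY} Cheng, S. Y., Yau, S.-T., {\em Differential equations on
Riemannian manifolds and their geometric applications}, Comm. Pure Appl.
Math. {\bf 28} (1975).

\bibitem[De]{De} Deligne, P., {\em Th\'eorie de Hodge II}, Publ. Math.
IH\'ES {\bf 40} (1971).

\bibitem[Do]{Do} Donaldson, S. K., {\em Nahm's equations and the
classification of monopoles}, Comm. Math. Phys. {\bf 96} (1984).

\bibitem[ES]{ES} Ercolani, N., Sinha, A., {\em Monopoles and Baker
functions}, Comm. Math. Phys. {\bf 125} (1989).

\bibitem[He]{He} Hermann, R., {\em Existence in the large of totally
geodesic submanifolds of Riemannian spaces}, Bull. Amer. Math. Soc.
{\bf 66} (1960).

\bibitem[H1]{H1} Hitchin, N., {\em Monopoles and geodesics}, Comm. Math.
Phys. {\bf 83} (1982).

\bibitem[H2]{H2} Hitchin, N., {\em On the construction of monopoles},
Comm. Math. Phys. {\bf 89} (1983).

\bibitem[HKLR]{HKLR} Hitchin, N., Karlhede, A., Lindstr\"om, U.,
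Ro\v cek, M., {\em Hyperk\"ahler metrics and supersymmetry}, Comm. Math.
Phys. {\bf 108} (1987).

\bibitem[HMM]{HMM} Hitchin, N., Manton, N., Murray, M., {\em Symmetric
monopoles}, Nonlinearity {\bf 8} (1995).

\bibitem[HS]{HS} Houghton, C., Sutcliffe, P., {\em Inversion symmetric
3-monopoles and the Atiyah--Hitchin manifold}, Nonlinearity {\bf 9} (1996).

\bibitem[Hu]{Hu} Hurtubise, J., {\em Monopoles and rational maps: a note
on a theorem of Donaldson}, Comm. Math. Phys. {\bf 100} (1985).

\bibitem[K]{K} Kronheimer, P., {\em Instantons and the geometry of the
nilpotent variety}, J. Diff. Geom. {\bf 32} (1990).

\bibitem[N]{N} Nakajima, H., {\em Monopoles and Nahm's equations}, in:
Einstein metrics and Yang--Mills connections, Dekker, 1993.

\bibitem[T]{T} Tasaki, H., {\em Quaternionic submanifolds in quaternionic
symmetric spaces}, T\^ohoku Math. J. {\bf 38} (1986).

\bibitem[V1]{V1} Verbitsky, M., {\em Hypercomplex varieties}, Comm. Anal.
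Geom. {\bf 7} (1999).

\bibitem[V2]{V2} Verbitsky, M., {\em Trianalytic subvarieties of the
Hilbert scheme of points on a K3 surface}, GAFA {\bf 8} (1998).

\end{thebibliography}
}

\end{document}
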